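# Transcendental Values of Solutions to the Degenerate Painlevé III Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analogue of Siegel's theorem on Bessel functions is proved for the degenerate Painlevé III equation (DP3E) with $\mathrm ia\in\mathbb Q$. If a non-algebraic solution $u(\tau)$ has rational branching parameter, then $u(\tau_0)$ and $u'(\tau_0)$ are not both algebraic at any algebraic point $\tau_0\neq0$ that is not a zero or a pole. There is no restriction on the degrees of these numbers or on the second constant of integration. The theorem covers the meromorphic, algebroid and logarithmic solutions, and it constrains the Stokes multipliers of solutions with algebraic Cauchy data. The corresponding result is proved for the radial sinh-Gordon equation, including the solution that describes the scaling limit of the Ising model.

**2020 Mathematics Subject Classification.** 11J81, 11J91, 33E17, 34M40, 34M55, 34M56

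**Key Words.** Isomonodromy deformations, Stokes multipliers, transcendental numbers

## 1 Introduction

Subsection 1.1 poses the problem, Subsection 1.2 fixes the Lax pair and the branching parameter, and Subsection 1.3 discusses earlier work, the method, and the organisation of the paper.

### 1.1 The Degenerate Painlevé III Equation

The DP3E is
$$u''=\frac{(u')^2}{u}-\frac{u'}{\tau}+\frac1\tau(-8\varepsilon u^2+2ab)+\frac{b^2}{u},\qquad \varepsilon=\pm1,\quad b\ne0. \tag{1.1}$$
It has algebraic solutions only for $\mathrm ia\in\mathbb Z$, and then exactly one three-valued solution [5].

The isomonodromy method expresses asymptotics of solutions through monodromy data [1, 2]. For example, Vartanian [1] found that the exponentially small term of a truncated solution is proportional to $s_0^0-\mathrm ie^{-\pi a}$, where $s_0^0$ is a Stokes multiplier. Several solutions distinguished by their behaviour at the origin have explicit monodromy data, and their Taylor coefficients have striking arithmetic properties [3, 4].

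Much less is known about how monodromy data are related to Cauchy data at a finite point. This paper asks whether one of these distinguished transcendents can have algebraic Cauchy data. For Bessel functions of rational order, Siegel [6] showed that this does not happen. It is shown here that it does not happen for the DP3E either.

### 1.2 The Lax Pair and the Branching Parameter

Set
$$q=\frac{\mathrm i\varepsilon b\tau^2}{4},\qquad m=-\frac{\mathrm ia}{2},\qquad r=\frac{\mathrm ib\tau}{4u},\qquad v=\frac14\Big(\frac{\tau u'}{u}-1\Big).$$
Let a dot denote $q\,\partial_q$, and let $\theta=z\,\partial_z$. Equation (1.1) becomes
$$\dot r=-2vr,\qquad \dot v=2mr-2r^2-q/r. \tag{1.2}$$
This is the compatibility condition of $\theta\Psi=A\Psi$ and $\dot\Psi=B\Psi$, where
$$A=\begin{pmatrix}-v&z+r\\ z+2m-r+\frac{q}{rz}&v\end{pmatrix},\qquad B=\begin{pmatrix}0&-r\\-r-\frac q{rz}&0\end{pmatrix}. \tag{1.3}$$
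Write $A=A^{(1)}z+A^{(0)}+A^{(-1)}z^{-1}$. Then
$$-\det A=z^2+2mz+\text{const}+\frac qz,\qquad \operatorname{tr}A^{(1)}A^{(-1)}=\frac qr,\qquad \operatorname{tr}A^{(1)}A^{(-1)}A^{(0)}=-\frac{qv}r. \tag{1.4}$$

The monodromy of $\Psi$ around $z=0$ has a constant trace $2\cos2\pi\rho$. The number $\rho$ is the *branching parameter* of the solution.

Up to the substitution $z=-\mathrm i\tau\lambda$ and a $z$-independent gauge transformation, (1.3) is the pair of [2, Proposition 1.1]. The monodromy relations of [1, 2] therefore give
$$(s_0^0)^2=-4\cos^22\pi\rho,\qquad s_0^\infty s_1^\infty=-1-e^{-2\pi a}-\mathrm is_0^0e^{-\pi a}. \tag{1.5}$$

### 1.3 Earlier Work, the Method, and Organisation of the Paper

The irreducibility and independence theorems for Painlevé equations [5, 8] concern functions rather than their values. Theorems of Schneider–Lang type [9] bound the number of points of a leaf over a given number field, but the bound grows with the degree of the field. The Siegel–Shidlovskii theory [6, 7] and its geometric form [10] require linear equations. Lam and Litt [11] study the different question of denominators of isomonodromic solutions. I know of no earlier theorem that excludes algebraic Cauchy data of every degree for a non-classical Painlevé transcendent.

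The proof does not use high powers of $u$, which have too many poles. It uses all solutions of the inverse monodromy problem that have a pole of large order $L$ in the spectral variable. This space has a basis that is free of poles on a time disc growing with $L$. The Taylor coefficients of that basis are as small as their denominators allow, just as for Siegel's $E$-functions. The auxiliary function is a linear form on this space.

Several ingredients come from elsewhere:

- The gluing of two hypergeometric systems follows the Toeplitz description of isomonodromy in [12]. The smallness of the operator at large $L$ also underlies the Borodin–Okounkov formula [13].
- The zero estimate is a version of Shidlovskii's lemma [7].
- Bounding a multiplicity by means of the first non-zero coefficient at the origin is an idea from [14, 15].
- The final step combines Jacobian extensions of ideals [16] with the classical arguments of Eisenstein and Hurwitz [17].

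Section 2 states the results. Section 3 treats the direct problem of monodromy theory, and Section 4 the inverse problem. Section 5 proves the main theorem. Appendix A proves the zero estimate, and Appendix B the corollaries and the sinh-Gordon case.

## 2 Summary of Results

A *non-algebraic* solution is one that is not an algebraic function. All statements apply to every branch.

**Theorem 2.1.** *Let $\mathrm ia\in\mathbb Q$, let $b\neq0$ be algebraic, and let $u$ be a non-algebraic solution of (1.1) with $\rho\in\mathbb Q$. If $\tau_0\ne0$ is algebraic and is neither a zero nor a pole of $u$, then at least one of $u(\tau_0)$ and $u'(\tau_0)$ is transcendental.*

In the corollaries, $a$ and $b$ are as in Theorem 2.1.

**Corollary 2.1.** *The conclusion of Theorem 2.1 holds for every non-algebraic solution that is meromorphic at the origin in some root of $\tau$. In particular, it holds for Kitaev's meromorphic solution [3] when $\mathrm ia\notin\mathbb Z$. It also holds for the holomorphic solution of*
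$$H''=\frac{(H')^2}{H}-\frac{H'}{\xi}+\frac1\xi\Big(H^2-\frac1H\Big)$$
*studied in [4, 18], for every complex initial value with $H(0)\neq0$ and $H(0)^3\neq1$.*

**Corollary 2.2.** *Suppose that a non-algebraic solution of (1.1) has algebraic Cauchy data $\tau_0\neq0$, $u(\tau_0)\neq0$, $u'(\tau_0)$. Then*
$$s_0^0\notin\{2\mathrm i\cos\pi\nu:\nu\in\mathbb Q\}\qquad\text{and}\qquad s_0^\infty s_1^\infty\ne0.$$

Thus the non-algebraic trans-series solutions of [1] have no such Cauchy data when $s_0^0$ lies in this dense subset of $[-2\mathrm i,2\mathrm i]$.

**Theorem 2.2.** *Let $\psi''+\psi'/\xi=\sinh\psi$, with $e^\psi$ non-algebraic. Suppose that, as $\xi\to0$ along a ray, $\xi^2e^{\pm\psi}\to0$ and $\xi\psi'$ has a rational limit. Then $e^{\psi(\xi_0)}$ and $\psi'(\xi_0)$ are not both algebraic at any regular algebraic point $\xi_0\neq0$. This applies to the Ising solution of McCoy, Tracy and Wu [19].*

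**Remark 2.1.** The algebraic solutions must be excluded: $u=\tau^{1/3}/2$, for $a=0$ and $\varepsilon=b=1$, has $\rho=1/6$. The theorems do not say which of the two values is transcendental. Irrational algebraic values of $\mathrm ia$ or $\rho$ are not covered. ∎

## 3 The Direct Problem of Monodromy Theory: Local Models

The following notation is used throughout.

1. $E_{ij}$ are the matrix units, $\sigma_3=E_{11}-E_{22}$, and $\zeta=q/z$.
2. $C$ denotes a large positive integer that may change from line to line, and $p$ denotes a prime.
3. An algebraic number, or a polynomial with algebraic coefficients, has *size at most $X$* if a common denominator and all conjugates of the coefficients are bounded by $X$. A non-zero number of degree $d$ and size at most $X$ has modulus at least $X^{-2d}$. This is Liouville's inequality.

### 3.1 The Formal Gauge Transformation at the Origin

Put $A_\sigma=\begin{pmatrix}0&1\\ \sigma^2+\zeta&0\end{pmatrix}$.

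**Lemma 3.1.** *The formal Laurent solutions of $\theta\Gamma=A\Gamma-\Gamma A_\sigma$ are the scalar multiples of one series $\Gamma_\sigma=\sum_{j\ge0}\Gamma^{(j)}z^j$, with $\Gamma^{(0)}_{11}=1$ and $\det\Gamma^{(0)}=1/r$. The entries of $(2j+2)!\,\Gamma^{(j)}$ are integer polynomials in $q^{\pm1},r^{\pm1},v,m,\sigma$, of degree $O(j+1)$ and size $(j+2)^{O(j+1)}$.*

*Proof.* The first component of a solution satisfies $\theta^2\psi=Q_1\theta\psi+Q_0\psi$, where $Q_1=z/(z+r)$ and $Q_0=-\det A+vQ_1$. Put $Q=\sigma^2+\zeta$. The first row $(\varphi_1,\varphi_2)$ of $\Gamma$ must satisfy
$$2\theta\varphi_1+\theta^2\varphi_2+(Q-Q_0)\varphi_2-Q_1(\varphi_1+\theta\varphi_2)=0,$$
$$\theta^2\varphi_1+2Q\theta\varphi_2-\zeta\varphi_2+(Q-Q_0)\varphi_1-Q_1(\theta\varphi_1+Q\varphi_2)=0.$$
The second row is $(\theta\varphi_1+Q\varphi_2+v\varphi_1,\ \varphi_1+\theta\varphi_2+v\varphi_2)/(z+r)$.

Here $Q-Q_0=O(1)$ and $Q_1=O(z)$. The second equation therefore determines $q(2j-1)\varphi_{2,j}$ from coefficients of smaller index, and the first then determines $2j\varphi_{1,j}$. Only $\varphi_{1,0}$ is free. The bounds follow from this recursion by induction. □

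The same recursion, with $A_{\sigma'}$ in place of $A$, gives a series $R(\sigma',\sigma)$ with the same bounds. By uniqueness,
$$\Gamma_\sigma=\Gamma_{\sigma'}R(\sigma',\sigma). \tag{3.1}$$
The Riccati equation $\theta\omega+\omega^2=Q$ has no Laurent solution. Hence the system $A$ is irreducible over $\mathbb C((z))$. By Lemma 3.1, its endomorphisms are scalar.

**Proposition 3.1.** *Fix $q\neq0$ and $\sigma$. Let $P\ne0$ be a column of polynomials in $1/z$, without constant term and of degree at most $n$. In the completed local ring of a point $(r_0,v_0)$ with $r_0\neq0$, consider the ideal generated by the entries of the coefficients of $z^0,\dots,z^L$ in $\Gamma_\sigma P$. If*
$$(\ell-1)(L+1)>n+2\ell^2,$$
*then this ideal has colength less than $\ell$.*

*Proof.* See Appendix A. □

### 3.2 The Bessel and Kummer Models

For $S=\sigma\sigma_3$ with $2\sigma\notin\mathbb Z$, put $\Lambda=\frac1{2\sigma}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}$. For $S=E_{12}$, put $\Lambda=E_{21}$. Let $\Phi_0$ and $\Phi_\infty$ be the entire matrix functions, equal to $1$ at the origin, for which
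$$\Psi_0=\Phi_0(\zeta)\zeta^{-S},\qquad \Psi_\infty=\Phi_\infty(z)z^S$$
solve $\theta\Psi_0=(S+\zeta\Lambda)\Psi_0$ and $\theta\Psi_\infty=(S+zU)\Psi_\infty$.

**Proposition 3.2.** *Let $m,\rho\in\mathbb Q$, and let the solution of (1.2) be regular at $q_0\ne0$. There are constant matrices $S$ and $U$, with $\operatorname{tr}U=0$ and $U^2=1$, a number $\iota\in\{0,1\}$, and a fundamental solution of the Lax pair near $q_0$ such that*
$$\Psi=z^{\iota/2}\alpha\Psi_0=z^{\iota/2}\beta\Psi_\infty. \tag{3.2}$$
*One of the following holds.*

**(a)** *$S=\sigma\sigma_3$ with $\sigma\in\mathbb Q$ and $2\sigma\notin\mathbb Z$; $\iota=0$; and $\operatorname{tr}SU=2m$. The matrices $\alpha^{\pm1}$ are entire in $z$, and $\beta^{\pm1}$ are entire in $1/z$. Either $|\sigma|<\frac12$, or $\sigma<-\frac12$ and $U$ is upper triangular.*

**(b)** *$S=E_{12}$ and $\operatorname{tr}SU\in\mathbb Q$. The matrices $\alpha^{\pm1}$ and $\beta^{\pm1}$ are holomorphic on $\mathbb C^*$, and have poles of order at most some $c_0$ at $0$ and at $\infty$, respectively.*

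*Proof.* Work first at $q=q_0$. If $\cos2\pi\rho\ne\pm1$, choose $0<\sigma<\frac12$ and $\Psi$ so that $\Psi z^{-S}$ is single-valued. Otherwise choose $\iota$, a matrix $S\in\{0,E_{12}\}$ and $\Psi$ so that $z^{-\iota/2}\Psi z^{-S}$ is single-valued.

Suppose that $\Xi z^S$ solves a system with matrix $O(z)$ at infinity, and that $\det\Xi$ is holomorphic and non-zero there. Birkhoff's theorem gives $\Xi=\beta z^{k\sigma_3}\Phi$, where $k\ge0$, $\beta$ is invertible at infinity, and $\Phi$ is entire and invertible. The system solved by $\Phi z^S$ has an entire matrix.

If $k=0$, normalise $\Phi(0)=1$; the matrix is then $S+zU$. If $k\ge1$, its $(1,2)$-entry is $O(z^{1-2k})$ and vanishes, so the system is reducible. The same argument applies at $z=0$. A holomorphic gauge transformation preserves the unbounded terms of the determinant of the system, so (1.4) fixes the invariants of the models.

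*The point at infinity, case (a).* If $k\ge1$, there is a solution $e^{\pm z}z^{\sigma'}\beta e_2$, where $\sigma'\in\{\sigma-k,-\sigma-k\}$, so $\sigma'<-\frac12$. Replace $\sigma$ by $\sigma'$, take this solution as the first column of $\Psi$, and interchange the columns of $\beta$. After normalising the second column,
$$\beta^{-1}\Psi z^{-S}=\begin{pmatrix}1&h\\0&1\end{pmatrix}e^{\pm z\sigma_3},$$
with $h$ holomorphic on $\mathbb C^*$. Splitting the Laurent series of $h$ gives a factorisation with $k=0$ and $U$ upper triangular.

*The point at infinity, case (b).* Diagonalise $A$ to high order by a gauge transformation holomorphic at infinity. Then multiply by $z^{-\iota/2}\operatorname{diag}(z^{n_1},z^{n_2})$, with $n_1+n_2=\iota$, so that the formal exponents become $\pm m'$ with $|m'|\le\frac12$. The case $k\geq1$ would give the formal exponent $-k$. Thus $k=0$ and $\operatorname{tr}SU=2m'$.

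*The origin.* If $\iota=1$, first multiply $\Psi$ by
$$z^{-1/2}\begin{pmatrix}0&z\\1&0\end{pmatrix}. \tag{3.3}$$
The new system is again traceless, with a simple pole in its matrix and the same polar part of the determinant. Irreducibility forces $k=0$. The model is $S+\zeta\Lambda'$, with $\Lambda'$ nilpotent and $\operatorname{tr}S\Lambda'=1$. In particular $S\ne0$. The centraliser of $S$ acts transitively on such matrices $\Lambda'$. Multiplying $\Psi$ on the right by an element of this centraliser gives (3.2).

For $q$ near $q_0$, define $\alpha$ and $\beta$ by (3.2), with the same $S$ and $U$. Then
$$\dot\beta=B\beta,\qquad (q\partial_q+\theta)\alpha=(A+B-\iota/2)\alpha.$$
Since $B$ is holomorphic at infinity and $A+B$ is holomorphic at the origin, the stated properties persist. □

In case (a), put $c_0=0$. In case (b), put $\sigma=\iota/2$. Lemma 3.1 gives
$$\alpha=(\text{a non-zero scalar function of }q)\cdot\Gamma_\sigma T. \tag{3.4}$$
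Here $T=T(\sigma)=\begin{pmatrix}1&1\\ \sigma&-\sigma\end{pmatrix}$ in case (a). In case (b), $T=1$ for $\iota=0$, and $T=\begin{pmatrix}0&1\\ \zeta&1/2\end{pmatrix}$ for $\iota=1$. The last formula holds because $\zeta^{-1/2}T$ transforms $A_0$ into $A_{1/2}$.

**Remark 3.1.** A Birkhoff factorisation with $k=0$ is stable and depends holomorphically on parameters. The construction is therefore holomorphic along any analytic arc of Cauchy data on which $\rho$ is constant. In case (a), it is holomorphic in all nearby Cauchy data if $\sigma$ is allowed to vary. ∎

## 4 The Inverse Monodromy Problem: Arithmetic of Its Solutions

### 4.1 The Jump Matrix

Choose a positive integer $N$ with $2N\sigma\in\mathbb Z$, and set
$$x=t^N,\qquad q=x^3,\qquad z=xs.$$
Fix $t_0$ with $t_0^{3N}=q_0$. Put $\kappa=2$ in case (a) with $|\sigma|<\frac12$, and $\kappa=0$ otherwise. Define
$$G_0=x^{\kappa S}\Phi_0(x^2/s)x^{-\kappa S},\qquad G_\infty=x^{(\kappa-3)S}\Phi_\infty(xs)x^{(3-\kappa)S},\qquad Y=\alpha x^{-\kappa S}. \tag{4.1}$$
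Then (3.2) reads $YG_0G_\infty^{-1}=\beta x^{(3-\kappa)S}$.

Let $D(w)=1+wE$, where $E=E_{11}$ in case (a) and $E=E_{12}$ in case (b). Since $U^2=1$ and $\operatorname{tr}SU$ is rational, $U=D(\eta)U_*D(\eta)^{-1}$ for a rational matrix $U_*$ and some $\eta\in\mathbb C$. If $U$ is diagonal, take $\eta=0$. Consequently,
$$G_\infty=D(w)G_*D(w)^{-1},\qquad w=\begin{cases}\eta&\text{in case (a)},\\ \eta-3N\ln t&\text{in case (b)},\end{cases} \tag{4.2}$$
where $G_0$ and $G_*$ have rational coefficients in $t$ and $s^{\pm1}$. The quantity $w$ will often be treated as an independent variable.

In case (a) with $\eta$ algebraic, a two-parameter deformation is also needed. The surface
$$\{(\sigma',U'):\ \operatorname{tr}U'=0,\ U'^2=1,\ \sigma'\operatorname{tr}\sigma_3U'=2m\}$$
is smooth at $(\sigma,U)$. Choose local coordinates on it, centred at this point and defined over $\mathbb Q(\eta)$. For $y=(y_1,y_2)$, take $\Phi_0$ and $\Phi_\infty$ in (4.1) at the point with coordinates $t^{6N|\sigma|}y$, and leave the conjugating powers of $x$ unchanged. Only Taylor coefficients in $y$ of bounded order will be estimated.

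For $j\ge1$, assign the *weight* $\omega=2j$ to the coefficient of $s^{-j}$ in $G_0^{\pm1}$. Assign the weight $\omega=j$ to the coefficient of $s^j$ in $G_\infty^{\pm1}$.

**Lemma 4.1.** *Expand an entry of weight $\omega$ in monomials in $(1+w)^{\pm1}$, in $w$, or in $y$, as appropriate. Each coefficient has the form $c\,t^k$, where $k\ge j$ and $k=N\omega+O(1)$. All conjugates of $c$ are bounded by $C^\omega/\omega!$, and*
$$C^\omega\,\omega!\,\operatorname{lcm}(1,\dots,C\omega)^C\,c$$
*is an algebraic integer.*

*Proof.* The exponents are read off from (4.1). When $\sigma<-\frac12$, the $(2,1)$-entry of $\Phi_\infty$ vanishes at $y=0$. The factor $t^{6N|\sigma|}$ then compensates for the conjugation.

Let $Sc_*=\nu c_*$. Since $U+1$ and $\Lambda$ have rank one, the $j$th Taylor coefficients of $e^z\Phi_\infty c_*$ and of $\Phi_0c_*$ are
$$(j+\nu-S)^{-1}(U+1)c_*\prod_{i=1}^{j-1}\frac{2(i+\nu)+\operatorname{tr}SU}{i(i+2\nu)},\qquad (\nu-j-S)^{-1}\Lambda c_*\prod_{i=1}^{j-1}\frac1{i(i-2\nu)}.$$
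For $S=E_{12}$, use $c_*=(1,\nu)^{\mathsf T}$ over $\mathbb Q[\nu]/(\nu^2)$. The archimedean bounds follow.

For rational $\lambda$ with denominator prime to $p$, the number of $i<j$ with $p^e\mid i+\lambda$ is $j/p^e+O(1)$. Hence the valuations of $j!$ and of the product of the non-zero factors $i+\lambda$ differ by $O(\lfloor\log_pCj\rfloor)$. The finitely many other primes contribute $C^j$.

A derivative of bounded order with respect to the parameters removes or repeats a bounded number of factors. Finally, the inverse matrices are adjugates, since the determinants equal $1$. □

### 4.2 Solutions with a Pole of Large Order

Let $M$ be a large integer. A series $\sum_{k\ge0}c_kt^k$, depending on $M$, is of *$E$-type* if the following hold with $C$ independent of $M$ and $k$.

**(E1)** All conjugates of $c_k$ are bounded by $M^{-k/N}C^{M+k}$.

**(E2)** The exponent of $p$ in the denominator of $C^{M+k}c_k$ is at most
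$$\frac{k}{N(p-1)}+C\Big(1+\frac kM\Big)\frac{\ln M}{\ln p}\quad(p\le M),\qquad \Big\lfloor\frac{C(M+k)}p\Big\rfloor\quad(p>M).$$

If $c_k$ is a polynomial in $w$ or in $(1+w)^{\pm1}$, these conditions apply to its coefficients, and its degree must be $O(1+k/M)$.

The class is closed under products of boundedly many factors and under sums of $M^{O(1)}$ terms. By the estimates of Chebyshev and Mertens, the primes $p\le M$ contribute at most
$$M^{k/N}e^{O(M+k)} \tag{4.3}$$
to the denominator of $c_k$. If $k=O(M)$, then (4.3) bounds the whole denominator. The powers of $M$ in (E1) and (4.3) cancel exactly; the proof rests on this.

A Laurent series is *tame* if, after multiplication by a power of $t$, it is a power series $\sum c_kt^k$ with the following two properties: the conjugates of $c_k$ are bounded by $C^{k+1}$, and $C^{k+1}\prod_pp^{\lfloor Ck/p\rfloor}c_k$ is integral. Tame series over a number field form a field.

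Let $W_L$ be the module of rows $X(s)$ such that $X$ contains no power of $s$ below $-L$, and $XG_0G_\infty^{-1}$ contains no positive power. This definition is used both for formal series in $t$ and, at fixed $t$, for functions holomorphic near $|s|=1$. Write $\Pi_{\ge-L}$, and so on, for the projections onto the indicated powers of $s$.

**Lemma 4.2.** *For each of the $2(L+1)$ monomial rows $\mu=s^{-i}e_j$, $0\le i\le L$, there is a unique $X_\mu\in W_L$ with $\Pi_{[-L,0]}(X_\mu G_0)=\mu$. These rows form a basis of $W_L$. The coordinates of $X$ in this basis are the coefficients of $\Pi_{[-L,0]}(XG_0)$.*

*If $L\asymp M$, the coefficients of the powers of $s$ in $X_\mu$ are uniformly of $E$-type. For $t$ and $D(w)^{\pm1}$ bounded and $M$ large, the series converge, and the basis statement holds analytically. If $L=0$, the coefficients are uniformly tame.*

*Proof.* Put $\varphi=XG_0$, and define
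$$\mathcal K_-\varphi=\Pi_{<-L}\big(\Pi_{\ge-L}(\varphi G_0^{-1})G_0\big),\qquad \mathcal K_+\varphi=\Pi_{>0}\big(\Pi_{\le0}(\varphi G_\infty^{-1})G_\infty\big).$$
The conditions defining $W_L$ are equivalent to
$$\varphi=\Pi_{[-L,0]}\varphi+(\mathcal K_-+\mathcal K_+)\varphi.$$
Since $\mathcal K_\pm=O(t)$, the Neumann series gives the formal assertions.

The operator $\mathcal K_-$ kills powers below $-L$, and $\mathcal K_+$ kills positive powers. Only alternating words in these operators contribute. Each letter after the first moves the exponent across the interval $[-L,0]$, and so has weight greater than $L$.

A term of $X_\mu$ of total weight $\omega$ is therefore a product of at most
$$\bar n=3+\frac{2\omega}{L+1}$$
entries, of weights $\omega_i$. There are $e^{O(\omega)}$ such terms. The order $k$ of such a term in $t$ satisfies $\omega\le2k$ and $k=N\omega+O(\bar n)$. For $L\asymp M$, this gives $\omega=k/N+O(1+k/M)$.

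By Lemma 4.1, the numerical coefficient of the term is bounded by
$$\frac{(C\bar n)^\omega}{\omega!}\le\Big(\frac{C}{L+1}\Big)^{\omega}e^{2(L+1)}.$$
This proves (E1).

The denominator of the term divides $C^\omega\omega!\prod_i\operatorname{lcm}(1,\dots,C\omega_i)^C$. The exponent of $p$ in the last product is $O(\omega/p)$. By concavity of the logarithm, it is also $O(\bar n\ln M/\ln p)$. This proves (E2). For $L=0$, the first of these two bounds proves tameness.

The same majorants show that $\sum_j\|(\mathcal K_-+\mathcal K_+)^j\|$ converges on the space of absolutely convergent Fourier series, when $|x|/L$ is small. This proves the analytic assertion. □

### 4.3 Dependence on the Constant of Integration

Let $\mathcal H=\mathbb Q[s^{\pm1}]^2[[t]]$.

**Lemma 4.3.** *Let $Z\subset\mathcal H$ be the $\mathbb Q[[t]]$-span of all Taylor coefficients at $w=0$ of the rows $X_\mu G_0$. For every integer $l\ge1$, the image of $Z$ in $\mathcal H/t^M\mathcal H$ has dimension at most*
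$$4l(L+1)M+M^2/l.$$

*Proof.* One has $\mathcal H=\mathcal H_{>0}G_0\oplus\mathcal H_{\le0}G_*$. Let $\Pi$ be the projection onto the first summand, and put $\mathcal A\varphi=\Pi(\varphi E)$.

For $\varphi=X_\mu G_0$, equation (4.2) gives $\Pi\varphi=-w\mathcal A\varphi$. Thus
$$\varphi=(1+w\mathcal A)^{-1}(1-\Pi)\varphi.$$
The Taylor coefficients of $(1-\Pi)\varphi$ lie in $Z_0=\mathcal H_{\ge-L}G_0\cap\mathcal H_{\le0}G_*$, which has rank $2(L+1)$.

Write $E^2=\epsilon E$ with $\epsilon\in\{0,1\}$, and put $\mathcal C=\mathcal A^2-\epsilon\mathcal A$. Then
$$Z\subset\sum_{j<2l}\mathcal A^jZ_0+\mathcal C^l\mathcal H.$$
The first sum contributes at most $4l(L+1)M$ to the dimension.

For the second, write $(1-\Pi)(\varphi E)=hG_*$ with $h\in\mathcal H_{\le0}$. Then
$$\mathcal C\varphi=-\Pi\big(\Pi_{>0}(hG_*EG_*^{-1})\,G_*\big).$$
By Lemma 4.1, the coefficient of $s^j$ in $hG_*EG_*^{-1}$ is divisible by $t^j$. So $\mathcal C$ factors through the diagonal operator with entries $t,t,t^2,t^2,\dots$.

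By the Cauchy–Binet formula, all $j\times j$ minors of $\mathcal C^l$ have order at least $lj^2/4$. If $t^{e_1},t^{e_2},\dots$ are its elementary divisors, its image modulo $t^M$ has dimension
$$\sum_i\max(M-e_i,0)\le\max_j\,(jM-lj^2/4)\le M^2/l.\qquad\square$$

### 4.4 The Transversal Deformation

**Lemma 4.4.** *Assume case (a) with $\eta$ algebraic. There are meromorphic functions $r(t,y)$ and $v(t,y)$, defined for $|t|\le2|t_0|$ and small $y$, with the following properties.*

1. *At $y=0$ they give the solution of (1.2), and $\partial(r,v)/\partial y$ is invertible at $(t_0,0)$.*
2. *Their Taylor coefficients in $y$ are tame at $t=0$.*
3. *Let $Y^\circ$ be the matrix with rows in $W_0$ and $Y^\circ|_{s=0}=1$. It equals $\Gamma_{\sigma'}T(\sigma')x^{-\kappa S}$, evaluated at $r(t,y),v(t,y)$ and normalised at $s=0$ by a left factor.*

*Proof.* Apply Remark 3.1 to Cauchy data $(r,v)$ near the solution. Conjugate the resulting matrix $U'$ by $x^{-3(\sigma'-\sigma)\sigma_3}$, to allow for the fixed powers of $x$ in (4.1). This defines a holomorphic map $(t,r,v)\mapsto(t,y)$ for which assertion 3 holds.

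Conversely, $Y^\circ$ and $\sigma'$ determine $A$ up to constant conjugation. By (1.4), they determine $r$ and $v$, as rational functions of $t$, $\sigma'$ and the first three coefficients of $Y^\circ$ in $s$. The map is therefore injective, and so it is locally biholomorphic.

The factorisation problem for $Y^\circ$ is uniquely solvable at $t=0$ and at $t=t_0$. By the analytic Fredholm theorem, its solution is meromorphic in $(t,y)$. The formulae and identities above thus continue to $t=0$. Tameness follows from Lemma 4.2 with $L=0$. □

## 5 Proof of Theorem 2.1

Suppose that the theorem fails. Then $t_0$, $r_0=r(t_0)$ and $v_0=v(t_0)$ are algebraic, and $t_0r_0\ne0$. Put $\vartheta=t\,d/dt$.

### 5.1 Two Estimates

**Lemma 5.1.** *There is a constant $c\in(0,1)$, depending only on the solution and on $t_0$, with the following property. Let $M$ be large and $M\le k\le M^9$. Let $f\in\mathbb Q[t^{\pm1},r^{\pm1},v]$ have degree at most $ck$ and size at most $M^{ck}$. If $|f|\le M^{-k/(2N)}$ along the solution on a fixed disc about $t_0$, then $f$ vanishes along the solution at $t_0$ to order at least $ck$.*

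*Proof.* By (1.2), $\vartheta$ acts as a derivation of this polynomial ring and raises degrees by $O(1)$. For $j\le ck$, the number $(\vartheta^jf)(t_0)$ lies in $\mathbb Q(t_0,r_0,v_0)$ and has size at most $M^{Cck}$. Cauchy's inequality bounds it by $M^{Cck-k/(2N)}$. For small $c$, Liouville's inequality forces it to vanish. □

A Laurent series $F$ is of *weak $E$-type* if $t^{CM}(CM)!\,F$ satisfies (E2), and satisfies (E1) with an additional factor $M^{O(M)}$.

**Lemma 5.2.** *Let $F=\sum_{j\ge k}c_jt^j$ have complex coefficients bounded as in (E1). If $F$ vanishes at $t_0$ to order greater than $h$, then*
$$|c_k|\le M^{-(k+h)/N}e^{O(M+|k|+h)}.$$
*For a series of weak $E$-type, the same holds with an additional factor $M^{O(M)}$.*

*Proof.* Apply $\prod_{i=1}^h\big(1-(\vartheta-k)/i\big)$ and evaluate at $t_0$. The result is zero. The operator fixes $t^k$ and kills $t^{k+1},\dots,t^{k+h}$. It multiplies each later power $t^j$ by a number of modulus at most $2^{j-k}$. Summing the tail gives the bound. □

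### 5.2 The Auxiliary Linear Form

Fix a small $\gamma>0$, and put
$$n=\lfloor\gamma M\rfloor,\qquad l=\lceil4/\gamma^2\rceil,\qquad L=\Big\lfloor\frac{\gamma^2M}{16\,l}\Big\rfloor.$$
Implied constants may now depend on $\gamma$. Consider
$$P=\sum_{0\le i<n}\ \sum_{1\le j\le n}P_{ij}\,\frac{t^is^{-j}}{\lfloor i/N\rfloor!},\qquad P_{ij}\in\mathbb Z^2.$$
Let $\langle X\rangle$ be the constant term in $s$ of $XP$. Require that
$$\langle X\rangle=O(t^M)\quad\text{identically in }w,\qquad\text{for all }X\in W^+:=s^{2c_0}W_{L+4c_0}. \tag{5.1}$$

By Lemma 4.3, these linear conditions have rank at most $n^2$ for large $M$. The series $t^i/\lfloor i/N\rfloor!$ is of $E$-type. By Lemma 4.2, (E1) and (4.3), each condition can therefore be written with integer coefficients bounded by $e^{O(M)}$. There are $2n^2$ unknowns. Siegel's lemma gives $P\neq0$ satisfying (5.1), with $|P_{ij}|\le e^{O(M)}$.

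Define
$$F_\mu(t,w)=\langle X_\mu\rangle,\qquad f_i(t,r,v)=[s^i]\big(\Gamma_\sigma(xs)\,T\,x^{-\kappa S}P\big),$$
where $X_\mu$ runs through the basis of $W_L$. Statements about the columns $f_i$ refer to their entries.

The $F_\mu$ are of $E$-type and are $O(t^M)$. For $-c_0\le i\le L+c_0$, Lemma 3.1 shows that $f_i$ has degree at most $C_0\gamma M$ and size at most $M^{C_0\gamma M}$, with $C_0$ independent of $\gamma$. Choose $\gamma$ so that $C_0\gamma<c$.

Along the solution, (3.4) identifies $f_i$ with $\langle s^{-i}Y\rangle$, up to a fixed non-vanishing factor. Proposition 3.2 gives the following inclusions near $t_0$:

- the rows of $s^{-i}Y$ lie in $W^+$ for $-c_0\le i\le L+c_0$;
- they lie in $W_L$ for $c_0\le i\le L-c_0$;
- every $X\in W_L$ is a combination of the rows with $-c_0\le i\le L+c_0$, because $XY^{-1}$ is a Laurent polynomial.

In the first two inclusions the coordinates are Fourier coefficients of $YG_0$, so they are bounded independently of $M$.

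By (5.1) and (E1), $|f_i|\le M^{-M/N}e^{O(M)}$ near $t_0$. Lemma 5.1 and the third inclusion now show that
$$\text{every }F_\mu,\text{ with }w\text{ as in (4.2), vanishes at }t_0\text{ to order at least }cM. \tag{5.2}$$

Write $P=(t-t_0)^jP^\flat$, where $j<n$ and $P^\flat(t_0)\ne0$. Let $f_i^\flat(r,v)$ be the polynomials obtained from $P^\flat$ at $t=t_0$. Since $n/L$ is bounded, Proposition 3.1 applies to $s^{-c_0}Tx^{-\kappa S}P^\flat$. It gives an integer $\ell$, independent of $M$, such that
$$\text{the ideal }(f_i^\flat:\ c_0\le i\le L-c_0)\text{ has colength less than }\ell\text{ at }(r_0,v_0). \tag{5.3}$$

### 5.3 Case (b), and Case (a) with Transcendental $\eta$

Let $k\ge M$ be the least order in $t$ of the $F_\mu(t,w)$, with $w$ an indeterminate.

**Step 1: $k=O(M)$.** The level set of the monodromy trace through $(r_0,v_0)$ contains a non-constant analytic arc. By Remark 3.1, the solutions starting on this arc have the same $S$ and $U_*$, and nearby values of $\eta$. In case (a) this uses the fact that $U$ is not diagonal.

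The second inclusion of Subsection 5.2 bounds $f_i$, for $c_0\le i\le L-c_0$, on all these solutions by
$$M^{-k/N}e^{O(M+k)}. \tag{5.4}$$
If $k=\infty$, the bound is zero. By the maximum principle in $t$, (5.4) also bounds the $f_i^\flat$ on the arc.

Let $\mathfrak m$ be the maximal ideal at $(r_0,v_0)$. By (5.3), both $(r-r_0)^\ell$ and $(v-v_0)^\ell$ are combinations of the $f_i^\flat$ modulo $\mathfrak m^{\ell+1}$. Finding such a combination is a linear problem of bounded dimension. Cramer's rule and Liouville's inequality therefore bound the coefficients by $M^{O(M)}$.

Restrict to the arc, and use whichever of $r-r_0$ and $v-v_0$ has the smaller order there. The leading coefficient of its $\ell$th power is a fixed non-zero number. By Cauchy's inequality, it is at most $M^{O(M)}$ times (5.4). Hence $k=O(M)$.

Choose $F_\mu=\sum_{j\ge k}c_j(w)t^j$ with $c_k\ne0$. The degree of $c_k$ is bounded, and its denominator is bounded by (4.3).

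**Step 2: case (a).** By (5.2) and Lemma 5.2,
$$|c_k(\eta)|\le M^{-(k+cM)/N}e^{O(M)}.$$
Clear denominators. For every large $M$, this gives a non-zero integer polynomial $Q_M$ of bounded degree and size $e^{O(M)}$, with $M^{-1}\ln|Q_M(\eta)|\to-\infty$.

Gel'fond's criterion [20] says that $\eta$ is then algebraic. Here is the argument in this case. Each $Q_M$ has an irreducible factor with the same properties. The resultant of consecutive such factors is an integer tending to zero, so the factors eventually coincide up to sign. That fixed polynomial vanishes at $\eta$. This is a contradiction.

**Step 3: case (b).** Let $d=\deg c_k$. Let $\lambda=O(1)$ exceed $\deg c_j$ for all $j\le k+M$, and put $h=\lfloor cM/(2\lambda)\rfloor$. Apply
$$(\vartheta-k)^d\prod_{i=1}^h\Big(1-\frac{\vartheta-k}i\Big)^\lambda$$
to $F_\mu(t,\eta-3N\ln t)$, and evaluate at $t_0$. By (5.2), the result is zero.

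On $c_j(w)t^j$, the operator $\vartheta$ acts as $j-3N\partial_w$. The term $j=k$ gives $d!(-3N)^dt_0^k$ times the leading coefficient of $c_k$. The terms with $k<j\le k+h$ vanish. Each later term grows by a factor of at most $(Cj)^d\binom{Cj+h}{h}^\lambda=e^{O(j)}$.

The leading coefficient of $c_k$ is therefore a non-zero rational number bounded by $M^{-(k+h)/N}e^{O(M)}$. Since $h\asymp M$, this contradicts (4.3).

### 5.4 Case (a) with Algebraic $\eta$

Now $c_0=0$, and all series have coefficients in $\mathbb Q(\eta)$. The order at $t=0$ may be much larger than $M$. The aim is to show that such a large order leaves few primes in the denominators of the solution.

Fix a non-principal ultrafilter on the integers $M$. All limits and $O$-estimates in this subsection are taken along it.

**Step 1: pairs of lists.** Extend the $F_\mu$ to the deformation of Subsection 4.4 by setting
$$F_\mu(t,y)=[s^0]\big(X_\mu\,x^{\kappa S}T(\sigma')^{-1}R(\sigma',\sigma)T(\sigma)x^{-\kappa S}P\big).$$
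Only $O(M)$ coefficients of $R$ occur here. By Lemmas 3.1 and 4.2, the Taylor coefficients of $F_\mu$ in $y$ are of weak $E$-type.

Compare the list $(F)$ with the list $(f)$ of the entries of $f_0,\dots,f_L$, evaluated at $r(t,y),v(t,y)$. By (3.1) and Lemma 4.4, each list consists of linear combinations of members of the other. The coefficients of these combinations, and their Taylor coefficients in $y$, have two properties.

**(R1)** Near $t_0$ they are holomorphic. Those expressing $(f)$ through $(F)$ are bounded by $M^{O(M)}$ on a fixed disc.

**(R2)** At $t=0$ they have order at least $-O(M)$. For each $\lambda$, their Laurent coefficients up to order $\lambda M$ are integral at all primes $p>C_\lambda M$.

Indeed, up to a fixed invertible $2\times2$ factor, the transition matrix is the block Toeplitz matrix formed from the Fourier coefficients of $Y^\circ G_0$. It is congruent to $1$ modulo $t$, and its entries are uniformly tame.

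Two operations can be applied to such a pair of lists.

- **I.** Adjoin the first derivatives of the $f$ in $(r,v)$, and those of the $F$ in $y$.
- **II.** Adjoin the Jacobian determinants of all pairs, in the same variables.

Call a pair *admissible* if it arises from the initial one by a bounded number of these operations. By the chain rule and Lemma 4.4, admissible pairs again satisfy (R1) and (R2). Their $F$ are of weak $E$-type. Their $f$ have degree $O(M)$, size $M^{O(M)}$, and only primes $p=O(M)$ in their denominators.

For an admissible pair, set $y=0$. Let $k$ and $J$ be the least orders of the $F$ at $t=0$ and at $t=t_0$. The least orders of the $f$ are then $k+O(M)$ and $J$. One has
$$k=O(M)\ \Longrightarrow\ J=O(M),\qquad\qquad k/M\to\infty\ \Longrightarrow\ J\ge c\min(k,M^9). \tag{5.5}$$
For the first implication, the leading coefficient at $t=0$ has modulus at least $M^{-O(M)}$, and Lemma 5.2 applies. The second follows from (E1), (R1) and Lemma 5.1.

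For the initial pair, $k/M\to\infty$. Otherwise, consider a non-zero leading coefficient $c_k$ of an $F_\mu(t,0)$, which is of $E$-type. Its denominator is at most $M^{k/N}e^{O(M)}$, and its conjugates are at most $M^{-k/N}e^{O(M)}$. By (5.2) and Lemma 5.2, one conjugate is smaller by the further factor $M^{-cM/N}$. Taking the norm gives a contradiction.

**Step 2: two independent equations.** Consider sequences of Laurent series in $t-t_0$ whose orders are at least $-O(M)$. Identify two sequences when the order of their difference, divided by $M$, tends to infinity. The result is a field $\mathbb F$ of characteristic zero.

For an admissible pair, let $\mathfrak a\subset\mathbb F[[\xi_1,\xi_2]]$ be the ideal generated by the classes of all sequences
$$f\big(t,\,r(t)+\xi_1,\,v(t)+\xi_2\big),$$
with $f$ taken from the list. This ideal is proper exactly when $J/M\to\infty$. By Step 1, it is proper for the initial pair.

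For the initial pair, $\mathfrak a$ also has colength less than $\ell$. Indeed, $(t-t_0)^j$ is a unit of $\mathbb F$, so $P$ may be replaced by $P^\flat$. Modulo $(\xi_1,\xi_2)^{\ell+1}$, assertion (5.3) is witnessed by a minor of bounded dimension that does not vanish at $t_0$. This minor is non-zero in $\mathbb F$, and Nakayama's lemma gives the claim.

Consider the rank of the linear parts of the elements of $\mathfrak a$.

- If the rank is $0$, apply operation I. The ideal stays proper. It grows strictly, because an element of least order has a derivative of lower order.
- If the rank is $1$, apply operation II. In suitable formal coordinates, $\mathfrak a=(\xi_1,\xi_2^j)$ with $j\ge2$, and the new ideal is $(\xi_1,\xi_2^{j-1})$.

After fewer than $\ell$ steps, one reaches an admissible pair whose ideal is proper and has rank $2$. Fix this pair. By (5.5), its order satisfies $k/M\to\infty$.

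One more application of operation II gives a pair with $J=O(M)$. By (5.5), that pair has order $O(M)$ at $t=0$. Hence the fixed list contains polynomials $f^{(1)},f^{(2)}$ such that, along the solution,
$$\operatorname{ord}_0f^{(1)},\ \operatorname{ord}_0f^{(2)}\ge k-O(M),\qquad \operatorname{ord}_0\Delta=O(M),\qquad \Delta=\frac{\partial(f^{(1)},f^{(2)})}{\partial(r,v)}. \tag{5.6}$$

**Step 3: $k\le M^9$.** Gabrielov's theorem [21] is used in the following form. For a fixed polynomial vector field in $\mathbb C^4$, a polynomial of degree $d$ either vanishes identically on the trajectory through a non-singular point, or has multiplicity $O(d^8)$ there.

Apply it to $\vartheta$ in the variables $t,r,1/r,v$. If $k>M^9$, then (5.5) shows that $f^{(1)}$ and $f^{(2)}$ vanish identically along the solution. Since $\Delta\not\equiv0$, the functions $r$ and $v$ are then algebraic, contrary to hypothesis. Thus $k\le M^9$, and $J\ge ck$.

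**Step 4: few primes occur.** Let $\delta$ be the leading coefficient of $\Delta$ at $t=0$. Since $r^{\pm1}$ and $v$ are tame, $\delta$ has size $M^{O(M)}$.

Put $i_0=C_1M$ with $C_1$ large. Let $\mathfrak p$ be a prime of $\mathbb Q(\eta)$ at which $\delta$ is a unit, lying above some $p>C_2M$, where $C_2$ is large in terms of $C_1$. By tameness, the coefficients of $\mathbf r=(r,v)$ below order $i_0$ are $\mathfrak p$-integral, and the leading coefficient of $r$ is a unit.

Suppose that the coefficients below order $i$ are $\mathfrak p$-integral, where $i_0\le i\le k-i_0$. Write $\mathbf r=\bar{\mathbf r}+\mathbf e$, where $\bar{\mathbf r}$ is the truncation below order $i$. Put $\mathbf f=(f^{(1)},f^{(2)})$. Taylor's formula and (5.6) give
$$\det\mathbf f'(\bar{\mathbf r})\cdot\mathbf e=-\operatorname{adj}\mathbf f'(\bar{\mathbf r})\,\mathbf f(\bar{\mathbf r})+O\big(t^{\min(k,2i)-O(M)}\big),$$
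with the implied constant independent of $C_1$. The determinant has the same leading term as $\Delta$. The first term on the right is $\mathfrak p$-integral. So the coefficient of $t^i$ in $\mathbf e$ is $\mathfrak p$-integral. By induction, integrality holds up to order $k-i_0$.

To go slightly further, use the equation
$$r\ddot r-\dot r^2=4r^4-4mr^3+2qr.$$
As in Hurwitz's lemma [17], the lowest-order part of its linearisation defines a non-zero polynomial $\chi$. For large $i$, the number $\chi(i)r_i$ is a polynomial over $\mathbb Z[1/C]$ in the earlier coefficients of $r$. Integrality therefore extends to order $k+O(M)$, provided that $\chi(i)$ is a $\mathfrak p$-unit for $|i-k|=O(M)$. It extends to $v=-\dot r/(2r)$ as well.

All the excluded primes divide a positive integer $\mathfrak d$ with $\ln\mathfrak d=O(M\ln M)$. Let $c_k\neq0$ be the leading coefficient of one of the $F$ in the fixed list. By (R2), $c_k$ is integral at every prime not dividing $\mathfrak d$.

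**Step 5: the contradiction.** Splitting the following sum at $M\ln M$ gives
$$\sum_{p>M,\ p\mid\mathfrak d}\frac{\ln p}p=O(\ln\ln M).$$
Recall that $M=o(k)$. By (E2) and (4.3), the denominator of $c_k$ is at most $M^{k/N+o(k)}$. By (E1), all its conjugates are at most $M^{-k/N+o(k)}$. Since $J\ge ck$, Lemma 5.2 gives
$$|c_k|\le M^{-(1+c)k/N+o(k)}.$$
After multiplication by its denominator, $c_k$ is thus a non-zero algebraic integer whose norm tends to zero. This contradiction proves Theorem 2.1. □

## Appendix A: Proof of Proposition 3.1

Let $V=\mathbb C(z)^2$, with the connection $\nabla=\theta-A$ at $(r_0,v_0)$. It is irreducible, and $\operatorname{End}V=\mathbb C$.

**No non-zero first-order deformation in $(r,v)$ splits.** A splitting is a rational matrix $\varphi$ with $\theta\varphi=[A,\varphi]+\delta A$. Such a matrix has no poles on $\mathbb C^*$.

At the origin, $\delta\Gamma_\sigma\,\Gamma_\sigma^{-1}$ is a formal solution without a pole. The Laurent solutions of the homogeneous equation are constant scalars. So $\varphi$ is holomorphic at $0$.

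At infinity, a formal gauge transformation without a pole reduces $A$ to $(z+m)\sigma_3$, which does not depend on $(r,v)$. The formal endomorphisms of this system are the constant diagonal matrices. So $\varphi$ is holomorphic at infinity as well, and is constant.

Now $\delta A=[\varphi,A]$. The coefficient of $z$ shows that $\varphi$ is a combination of $1$ and $A^{(1)}$. The diagonal part of the coefficient of $1/z$ then shows that $\varphi$ is scalar. Hence $\delta A=0$.

**A cyclic vector.** Suppose that the colength is at least $\ell$. Then the quotient ring has a quotient $\mathcal O$ of dimension exactly $\ell$, with maximal ideal $\mathfrak m$. Let $\mathcal V=\mathcal O\otimes\mathbb C(z)^2$, with the connection $\theta-A$. All its composition factors are isomorphic to $V$.

A morphism $\mathcal V/\mathfrak m^2\mathcal V\to V$ restricts on $V\otimes\mathfrak m/\mathfrak m^2$ to a linear functional on $\mathfrak m/\mathfrak m^2$. A non-zero functional would split the corresponding first-order deformation. Therefore
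$$\operatorname{rad}\mathcal V+\mathfrak m^2\mathcal V=\mathfrak m\mathcal V.$$
The radical is stable under endomorphisms, so it is an $\mathcal O$-submodule. Nakayama's lemma gives $\operatorname{rad}\mathcal V=\mathfrak m\mathcal V$. Every vector outside $\mathfrak m\mathcal V$ is therefore cyclic.

**The Wronskian.** Over $\mathcal O$, one has $\Gamma_\sigma P=g+O(z^{L+1})$, where $g$ is a polynomial in $1/z$. Since $P\ne0$, the vector $g$ is non-zero modulo $\mathfrak m$, and so is cyclic.

Choose a basis of $\mathcal O$ consisting of $1$ and elements of $\mathfrak m$. The determinant $\Omega$ of $g,\nabla g,\dots,\nabla^{2\ell-1}g$ is a non-zero Laurent polynomial. Its degree at infinity is less than $2\ell^2$.

On the other hand,
$$\Gamma_\sigma^{-1}\nabla^jg=(\theta-A_\sigma)^jP+O(z^{L+1-j}),$$
and the first term on the right has no component in $\mathfrak m$. Multiplication by $\Gamma_\sigma^{-1}$ does not change the order of the determinant at $z=0$. Hence
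$$\operatorname{ord}_0\Omega\ge2(\ell-1)(L+1)-2n-2\ell^2.$$
It follows that $(\ell-1)(L+1)\le n+2\ell^2$, contrary to hypothesis. □

## Appendix B: The Corollaries and the Sinh-Gordon Equation

### B.1 Proof of Corollaries 2.1 and 2.2

Suppose that $r\to0$, $q/r\to0$ and $v\to v_*$ as $q\to0$ along a ray. On the circle $|z|=|r|$, the off-diagonal entries of $A$ are $O(r)$ and $O(1+|q/r^2|)$. The product of these bounds tends to zero. After a constant diagonal conjugation, $A$ therefore tends to $-v_*\sigma_3$ on this circle, and
$$\rho\equiv\pm v_*\pmod{\mathbb Z}. \tag{B.1}$$
If instead $r\to m\ne0$ and $v\to0$, then $A\to m(E_{12}+E_{21})$ on $|z|=|q|^{1/2}$. In that case $\rho\equiv\pm m$.

Now let $r$ be a convergent Puiseux series with leading term $r_*q^\nu$. Then $v\to-\nu/2$. The left side of
$$(q\partial_q)^2\ln r=4r^2-4mr+2q/r$$
tends to zero. So either $0<\nu<1$, or $\nu=0$ and $r_*=m$. In both cases $\rho\in\mathbb Q$.

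The function $H$ gives the solution $u=\frac12\tau^{1/3}H(-\frac94\tau^{4/3})$ of (1.1), with $a=0$ and $\varepsilon=b=1$. By [5], this solution is algebraic only when $H^3\equiv1$. This proves Corollary 2.1.

Corollary 2.2 follows from Theorem 2.1 and (1.5). Note that $s_0^\infty s_1^\infty=0$ would give $s_0^0=2\mathrm i\cos(\pi\mathrm ia)$. □

### B.2 Proof of Theorem 2.2

Put $q^{1/2}=-\xi^2/64$, $r=q^{1/2}e^{-\psi}$ and $v=\xi\psi'/8-1/4$. The equation becomes the Painlevé III system of type $D_8$,
$$\dot r=-2vr,\qquad \dot v=r-q/r.$$
Its Lax pair is
$$A=\begin{pmatrix}-v&z+r\\1+\frac q{rz}&v\end{pmatrix},\qquad B=\begin{pmatrix}0&-r\\-\frac q{rz}&0\end{pmatrix}.$$
Here $-\det A=z+\text{const}+q/z$, and the two trace formulae in (1.4) are unchanged. The argument for (B.1) shows that $\rho\in\mathbb Q$.

The proof of Theorem 2.1 applies to every non-algebraic solution of this system with $\rho\in\mathbb Q$, after the following changes.

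1. Interchanging the components and replacing $z$ by $1/z$ gives the point at infinity the same form as the origin. The recursion of Lemma 3.1 then applies there, and replaces formal diagonalisation in Appendix A.
2. In Proposition 3.2, $U$ is nilpotent and $\operatorname{tr}SU=1$. Irreducibility excludes $k\ge1$ at infinity, so the triangular case does not occur. When $\iota=1$, the transformation (3.3) is used at both singular points. The parameter surface of Subsection 4.1 is again smooth.
3. In Section 4, put $q=x^4$ and $z=x^2s$. Then
$$G_\infty=x^{(\kappa-4)S}\Phi_\infty(x^2s)x^{(4-\kappa)S}.$$
The exponent $3$ is replaced by $4$ in (4.2) and in the proof of Lemma 4.4. The coefficient of $s^j$ has weight $2j$, and Lemma 4.1 holds by the Bessel formula.
4. In Step 4 of Subsection 5.4, the scalar equation is $r\ddot r-\dot r^2=2qr-2r^3$.

Finally, the Ising solution satisfies $\psi=-2\ln\xi-2\ln\ln(1/\xi)+O(1)$ as $\xi\to+0$ [19]. Hence $\xi^2e^{\pm\psi}\to0$, and integrating the equation gives $\xi\psi'\to-2$. This solution is non-zero and decays exponentially at $+\infty$, so $e^\psi$ is not algebraic. □

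## References

[1] A. Vartanian, Trans-series asymptotics of solutions to the degenerate Painlevé III equation: a case study, arXiv:2010.11235.

[2] A. V. Kitaev and A. H. Vartanian, Connection formulae for asymptotics of solutions of the degenerate third Painlevé equation: I, *Inverse Problems* 20 (2004).

[3] A. V. Kitaev, Meromorphic solution of the degenerate third Painlevé equation vanishing at the origin, *SIGMA* 15 (2019).

[4] A. V. Kitaev and A. Vartanian, Algebroid solutions of the degenerate third Painlevé equation for vanishing formal monodromy parameter, arXiv:2304.05671.

[5] Y. Ohyama, H. Kawamuko, H. Sakai and K. Okamoto, Studies on the Painlevé equations, V, *J. Math. Sci. Univ. Tokyo* 13 (2006).

[6] C. L. Siegel, Über einige Anwendungen diophantischer Approximationen, *Abh. Preuss. Akad. Wiss.* (1929).

[7] A. B. Shidlovskii, *Transcendental Numbers*, de Gruyter, 1989.

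[8] J. Nagloo and A. Pillay, On the algebraic independence of generic Painlevé transcendents, arXiv:1209.1562.

[9] M. Herblot, Algebraic points on meromorphic curves, arXiv:1204.6336.

[10] C. Gasbarri, Horizontal sections of connections on curves and transcendence, arXiv:0910.1285.

[11] Y. H. J. Lam and D. Litt, Algebraicity and integrality of solutions to differential equations, arXiv:2501.13175.

[12] M. Cafasso, P. Gavrylenko and O. Lisovyy, Tau functions as Widom constants, *Comm. Math. Phys.* 365 (2019).

[13] A. Borodin and A. Okounkov, A Fredholm determinant formula for Toeplitz determinants, *Integral Equations Operator Theory* 37 (2000).

[14] K. Barré-Sirieix, G. Diaz, F. Gramain and G. Philibert, Une preuve de la conjecture de Mahler–Manin, *Invent. Math.* 124 (1996).

[15] Yu. V. Nesterenko, Modular functions and transcendence questions, *Sb. Math.* 187 (1996).

[16] J. M. Boardman, Singularities of differentiable maps, *Publ. Math. IHÉS* 33 (1967).

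[17] A. Hurwitz, Sur le développement des fonctions satisfaisant à une équation différentielle algébrique, *Ann. Sci. École Norm. Sup.* 6 (1889).

[18] A. I. Bobenko and U. Eitner, *Painlevé Equations in the Differential Geometry of Surfaces*, Lecture Notes in Math. 1753, Springer, 2000.

[19] B. M. McCoy, C. A. Tracy and T. T. Wu, Painlevé functions of the third kind, *J. Math. Phys.* 18 (1977).

[20] M. Waldschmidt, *Nombres transcendants*, Lecture Notes in Math. 402, Springer, 1974.

[21] A. Gabrielov, Multiplicity of a zero of an analytic function on a trajectory of a vector field, arXiv:math/9702229.
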